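\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newcommand{\re}{{\mathbb R}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bg}{{\boldsymbol g}}
\newcommand{\bmm}{{\boldsymbol m}}
\newcommand{\bell}{{\boldsymbol \ell}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\head}[1]{\bigskip\begin{center}\textbf{#1}\end{center}\nopagebreak\medskip}
\newcommand{\eop}{{\hfill $\Box$}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\newtheorem{defi}{Definition}

\title{On the convergence of the relaxation method \\
for the closest stable nonnegative matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
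We study the algorithm of Guglielmi and Protasov for stabilizing a non-negative matrix in the Frobenius norm. Their main theorem asserts that it always converges to a stationary point with a linear rate. We show by two small examples that this is false as stated: the limit need not be stationary, and the rate need not be linear. We then derive a corrected theorem from a single estimate for the Lagrange multipliers. The original algorithm converges to a stationary point whenever one of its limit points is irreducible and has a connected bipartite graph. After two amendments it converges to a stationary point for arbitrary data. In both cases the error decays at least as a power of the number of steps, and the rate is linear for almost every matrix and for every positive limit.

\begin{flushright}
\noindent \textbf{AMS 2010} {\em subject classification: 15B48, 90C26, 65F15}
\end{flushright}
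\end{abstract}

\head{1. Introduction}

The least correction that makes a positive linear system stable is found by solving a matrix nearness problem. Given a non-negative matrix $A$, one looks for a non-negative matrix $X$ with spectral radius $\rho(X)\le 1$ that is as close to $A$ as possible. The feasible set is not convex. The global minimum can nevertheless be computed in several polyhedral norms~\cite{NP}, while in the Frobenius norm one relies on local methods. Related problems are treated in~\cite{An, GKS} and surveyed in~\cite{NoP}.

Guglielmi and Protasov~\cite{GP} proposed a relaxation that fixes the right and the left leading eigenvector in turn and solves the resulting quadratic problem. Their main result, \cite[Theorem~6]{GP}, says that for all $A$ and all initial matrices the algorithm converges, the limit is stationary, the rate is linear, and a stable limit is a local minimum. Throughout, we refer to the arXiv text of February 2018.

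This theorem cannot be proved at its full strength, because two of its assertions are false. The algorithm can stop at a primitive matrix that is not stationary (Example~\ref{ex.1}), and it can converge more slowly than every geometric progression (Example~\ref{ex.2}). We have not found these failures recorded elsewhere. We prove two corrected versions. Theorem~\ref{th.2} keeps the algorithm and adds a hypothesis on one limit point. Theorem~\ref{th.3} keeps arbitrary data and amends the algorithm. In both, the linear rate holds outside a set of matrices $A$ of measure zero. We do not decide whether the unamended algorithm always has a limit.

The argument in~\cite{GP} freezes the support of the iterates, linearizes the iteration, and examines the spectrum of the linearization. None of these steps is needed here. We only check that the vector of Lagrange multipliers is proportional to the left leading eigenvector, up to an error of the size of the next step. This bounds the gradient of the objective function, and the convergence follows from a telescoping sum.

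The summation is the standard one from~\cite{AMA, AB}, and we write it out. The closest work in method is Uschmajew's proof of convergence for the higher-order power method~\cite{U}. For that method, non-degeneracy for generic data was used in~\cite{WC}, and sublinear examples were given in~\cite{EK}. Propagating ratios along rows and columns is a device of Sinkhorn and Knopp~\cite{SK}, and one of our amendments is modelled on Osborne's balancing~\cite{O}.

\smallskip

Section~2 contains the notation and the classical facts we quote. In Section~3 we record a short proof of the other principal result of~\cite{GP}, the formula for the closest unstable matrix, which is true as stated. Section~4 presents the algorithm, the counterexamples, and the convergence theorems.

\head{2. Framework}

We fix a $d\times d$ matrix $A\ge 0$ and put $f(X)=\|X-A\|^2$. Here $\|\cdot\|$ is the Frobenius norm, $(\cdot\,,\cdot)$ is the corresponding scalar product, and $\|\cdot\|_2$ is the operator norm. Inequalities, the modulus, and the positive part $X_+$ are understood entrywise, and $\supp X$ is the set of positions of non-zero entries. A matrix $X$ is {\em admissible} if $X\ge 0$ and $\rho(X)\le 1$. The letters $c, C$ denote positive constants that do not depend on the number of the step and may change from line to line.

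A {\em leading eigenvector} of $X\ge 0$ is a non-negative eigenvector for the eigenvalue $\rho(X)$. We use the Perron--Frobenius theory freely. In particular, if $X$ is irreducible, then $\rho(X)$ is a simple eigenvalue, and the unit left and right leading eigenvectors are positive and depend continuously on $X$. If $\bv>0$, then $X\bv\le\bv$ implies $\rho(X)\le 1$, and $X\bv=\bv$ implies $\rho(X)=1$.

We also need two classical facts about a real analytic submanifold $\cH\subset\re^n$.
\begin{itemize}
\item[(S)] For almost every $a\in\re^n$, the function $\|y-a\|^2$ has no degenerate critical points on $\cH$. This is a consequence of Sard's theorem~\cite[Theorem~6.6]{M}.
\item[(L)] If $F$ is analytic on $\cH$ and $x\in\cH$, then there are $\theta\in[\frac12,1)$ and $C$ such that $|F(y)-F(x)|^{\theta}\le C\,\|{\rm grad}_{\cH}\,F(y)\|$ for all $y\in\cH$ near $x$ (\L ojasiewicz~\cite{L}). Unless $x$ is a degenerate critical point, Taylor's formula gives this with $\theta=\frac12$.
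\end{itemize}
Our statements on the linear rate use only the elementary case of~(L).

For a set $S$ of positions, let $\re^S$ be the space of matrices that vanish outside $S$. We denote by $\cH_S\subset\re^S$ the hypersurface on which the polynomial $\det(I-Y)$, $Y\in\re^S$, vanishes and has a non-zero gradient. Suppose $Y\in\re^S$ is non-negative and irreducible, $\rho(Y)=1$, and $\bu,\bv$ are its left and right leading eigenvectors. Then $I-Y$ has rank $d-1$, so its matrix of cofactors is a non-zero multiple of $\bu\bv^T$. Therefore
\begin{equation}\label{eq.normal}
Y\in\cH_S, \quad \mbox{and the restriction of $\bu\bv^T$ to $S$ is normal to $\cH_S$ at $Y$.}
\end{equation}

\begin{defi}\label{d.1}
The matrix $A$ is generic if $f$ has no degenerate critical points on any of the hypersurfaces $\cH_S$ with $S\subset\supp A$.
\end{defi}
On $\re^S$, the function $f$ differs by a constant from the squared distance to the projection of $A$. Hence, by~(S), {\em almost every non-negative matrix with a prescribed support is generic.} Principal submatrices of a generic matrix are generic, since their hypersurfaces are among the $\cH_S$.

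\head{3. The closest unstable matrix}

The following is~\cite[Theorem~1]{GP}. The lower bound in the proof is the usual argument from the theory of stability radii of positive systems~\cite{HS}. Here and below, $M=(I-A)^T(I-A)$.

\begin{theorem}\label{th.1}
Let $\rho(A)<1$ and let $r$ be the smallest singular value of $I-A$. Then $M\bv=r^2\bv$ for some unit vector $\bv\ge 0$. The vector $\bu=r^{-1}(I-A)\bv$ and the matrix $X=A+r\,\bu\bv^T$ are non-negative, $\|X-A\|=r$, and $X$ is closest to $A$ among all matrices with spectral radius at least one.
\end{theorem}
{\tt Proof.} Put $G=(I-A)^{-1}=\sum_{k\ge 0}A^k\ge 0$, so that $\|G\|_2=1/r$. Take for $\bv$ a unit leading eigenvector of $M^{-1}=GG^T\ge 0$. Then $\bu=rG^T\bv\ge 0$, $\|\bu\|=1$, and $X\bv=\bv$. Thus $X\ge 0$, $\rho(X)\ge 1$, and $\|X-A\|=r$. Conversely, let $(A+\Delta)\bz=\lambda\bz$ with $|\lambda|\ge 1$ and $\|\bz\|=1$. Then $(I-A)|\bz|\le|\Delta\bz|$, so $|\bz|\le G\,|\Delta\bz|$. Taking norms we get $1\le\|\Delta\|/r$.
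\eop

\head{4. The closest stable matrix}

We now minimize $f$ over the admissible matrices. Unless stated otherwise, $\rho(A)>1$.

\begin{defi}\label{d.2}
An irreducible matrix $X$ with left and right leading eigenvectors $\bu,\bv$ is stationary if
\begin{equation}\label{eq.stat}
\rho(X)=1 \quad\mbox{and}\quad X=(A-r\,\bu\bv^T)_+ \quad\mbox{for some } r>0 .
\end{equation}
A general admissible matrix is stationary if, in some block upper triangular Frobenius form, it equals $A$ above the diagonal blocks, and each diagonal block either equals the corresponding block of $A$ or satisfies~\eqref{eq.stat} with respect to it.
\end{defi}
Equation~\eqref{eq.stat} is the Lagrange condition $A=X+r\,\bu\bv^T-\Lambda$, $\Lambda\ge 0$, $(\Lambda,X)=0$. So this is the notion of~\cite[Definitions 1 and 2]{GP}, except for an extra requirement on imprimitive blocks, which is discussed in Remark~\ref{r.2}.

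\head{4.1. The relaxation scheme}

Let $Z$ be admissible and have a right leading eigenvector $\bv>0$. The {\em row step} replaces $Z$ by the point closest to $A$ in the polyhedron $\{Y\ge 0:\ Y\bv\le\bv\}$. This polyhedron contains $Z$ and consists of admissible matrices. The {\em column step} does the same with a left leading eigenvector $\bu>0$ and the polyhedron $\{Y\ge 0:\ \bu^TY\le\bu^T\}$.

The algorithm of~\cite{GP} starts at an admissible matrix $X_0$ and alternates these two steps. If an eigenvector has a zero component, it splits the problem into two smaller ones. If the result is imprimitive, it rescales the cyclic blocks. None of these operations increases $f$.

The next two lemmas are essentially Corollary~3, Lemma~5 and Proposition~5 of~\cite{GP}. We include their proofs.

\begin{lemma}\label{l.1}
The result $Y$ of the row step is characterized by the existence of a vector $\bell\ge 0$ such that
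\begin{equation}\label{eq.row}
Y=(A-\bell\,\bv^T)_+\,,\qquad Y\bv\le\bv\,,\qquad (\bell\,,\,\bv-Y\bv)=0 .
\end{equation}
Moreover, $\|Y-Z\|^2\le f(Z)-f(Y)$, and the numbers $w_{ij}=y_{ij}(a_{ij}-y_{ij})$ satisfy
\begin{equation}\label{eq.sums}
\sum_j w_{ij}=v_i\,\ell_i\,,\qquad \sum_j w_{ji}=v_i\,(Y^T\bell)_i\,.
\end{equation}
The transposed statements hold for the column step, where $Y=(A-\bu\,\bmm^T)_+$ with $\bmm\ge 0$.
\end{lemma}
{\tt Proof.} The Lagrangian $\frac12 f(Y)+(\bell,Y\bv-\bv)$ is minimized over $Y\ge 0$, entry by entry, at $(A-\bell\,\bv^T)_+$. So \eqref{eq.row} is the Karush--Kuhn--Tucker system of a convex problem with linear constraints. Since $Y$ is the projection of $A$ onto a convex set containing $Z$, we have $(A-Y,Z-Y)\le 0$, which is the stated inequality. Finally, \eqref{eq.row} gives $w_{ij}=\ell_i\,y_{ij}\,v_j$ and $\ell_i(Y\bv)_i=\ell_iv_i$, and \eqref{eq.sums} follows.
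\eop

The convergence $X_k\to X$ is called {\em stable} if there is $\eta>0$ such that, for all large $k$, the algorithm started at any admissible matrix within $\eta$ of $X_k$ also converges to $X$.

\begin{lemma}\label{l.2}
Suppose that $f$ never exceeds its initial value during a run of the algorithm. If the convergence to $X$ is stable, then $X$ is a local minimum.
\end{lemma}
{\tt Proof.} An admissible $Y$ with $\|Y-X\|<\eta/2$ is within $\eta$ of $X_k$ for large $k$. The run from $Y$ therefore tends to $X$, and $f(X)\le f(Y)$.
\eop

\head{4.2. Two counterexamples}

In both examples $A$ is irreducible, $\rho(X_0)=1$, and $\supp X_0=\supp A$, as required in~\cite{GP}. All the iterates are primitive, so only row and column steps occur.

\begin{ex}[a non-stationary limit]\label{ex.1}
{\em Let
$$
A=\begin{pmatrix}1&1&0\\ 0&0&4\\ 1&0&0\end{pmatrix},\qquad X_0=\tfrac12\,A,\qquad
\bv=\begin{pmatrix}1\\ 1\\ 1/2\end{pmatrix},\qquad
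\bu=\begin{pmatrix}1\\ 1/2\\ 1\end{pmatrix}.
$$
Then $X_0\bv=\bv$ and $\bu^TX_0=\bu^T$. With $\bell=(\frac12,4,\frac12)^T$ and $\bmm=(\frac12,\frac12,4)^T$ we have
$$
X_0\ =\ (A-\bell\,\bv^T)_+\ =\ (A-\bu\,\bmm^T)_+\,.
$$
By Lemma~\ref{l.1}, both steps leave $X_0$ fixed. However, \eqref{eq.stat} requires $r=\frac12$ at the position $(1,1)$ and $r=8$ at the position $(2,3)$. Hence $X_0$ is not stationary.

The error in~\cite{GP} lies in Lemma~4, by which the factors of a rank-one matrix are determined, up to scaling, by its entries on a primitive support. Here $\bell\,\bv^T$ and $\bu\,\bmm^T$ agree on $\supp X_0$, but $\bell$ is not proportional to $\bu$.}
\end{ex}

\begin{ex}[a sublinear rate]\label{ex.2}
{\em For $y,z\in(0,1)$, let
$$
A=\begin{pmatrix}7/4&1\\ 1&0\end{pmatrix},\qquad
X(y,z)=\begin{pmatrix}1-yz&y\\ z&0\end{pmatrix},\qquad
\varphi(t)=\frac{1-\frac34\,t}{1+t^2}\,.
$$
The function $\varphi$ is decreasing and maps $(0,1)$ into itself. The matrix $X(y,z)$ has the right and left eigenvectors $(1,z)^T$ and $(1,y)^T$ for the eigenvalue one. By Lemma~\ref{l.1} with $\bell=\bigl(\frac{3/4+z}{1+z^2},\,1-z\bigr)^T$, the row step takes it to $X(\varphi(z),z)$. By symmetry, the column step takes it to $X(y,\varphi(y))$. Start at $X(t_0,t_0)$ with $t_0=\frac13$. After $n\ge 1$ steps the off-diagonal entries are $t_{n-1}$ and $t_n=\varphi(t_{n-1})$.

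Since $\varphi\circ\varphi$ is increasing, the sequences $t_{2n}$ and $t_{2n+1}$ are monotone. Their limits satisfy $y=\varphi(z)$ and $z=\varphi(y)$, that is,
$$
z\,\bigl(yz-\tfrac14\bigr)\ =\ 1-y-z\ =\ y\,\bigl(yz-\tfrac14\bigr).
$$
So either $y=z$ is the unique fixed point $\frac12$ of $\varphi$, or $yz=\frac14$ and $y+z=1$. In both cases $t_n\to\frac12$. Now the identity
$$
\varphi(t)-\tfrac12\ =\ -\,\frac{t+2}{2(1+t^2)}\,\bigl(t-\tfrac12\bigr)
$$
shows that the errors $|t_n-\frac12|$ never vanish and that the ratio of consecutive errors tends to one. Hence no bound $Cq^n$ with $q<1$ holds.}
\end{ex}

\head{4.3. A criterion of convergence}

To treat the original and the amended algorithm together, we call a {\em run} any infinite sequence of admissible matrices in which row steps recur with a fixed period and every step $Z\to Y$ satisfies
\begin{equation}\label{eq.descent}
\|Y-Z\|^2\ \le\ C\,\bigl(f(Z)-f(Y)\bigr).
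\end{equation}
Let $X_k=(A-\bell_k\bv_k^T)_+$ be the result of the $k$th row step. Here $\bv_k$ is the unit right leading eigenvector of the preceding matrix. Put
$$
\delta_k\ =\ \sqrt{f(X_k)-f(X_{k+1})}\,.
$$
Since $f$ does not increase, $\delta_k\to 0$. By~\eqref{eq.descent}, all matrices of the run from $X_k$ to $X_{k+1}$ inclusive are within $C\delta_k$ of $X_k$.

Let $X$ be an irreducible limit point, with unit leading eigenvectors $\bu,\bv$. We call an index $k$ {\em close} if $k>1/\eta$ and $\|X_k-X\|<\eta$, where $\eta>0$ is sufficiently small. For close $k$, the matrix $X_k$ and its two neighbours in the run are near $X$. So they are positive on $\supp X$ and irreducible. Hence $\bv_k$ is near $\bv$, the unit left leading eigenvector $\bu_k$ of $X_k$ is near $\bu$, and the components of $\bu_k,\bv_k$ are bounded away from zero.

\begin{prop}\label{p.1}
Suppose that a run has an irreducible limit point $X$ and that
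\begin{equation}\label{eq.key}
{\rm dist}\,(\bell_k\,,\,\re\bu_k)\ \le\ C\,\delta_k\qquad\mbox{for all close } k .
\end{equation}
Then $X$ is stationary, and the run converges to $X$ with the error $O(k^{-\gamma})$ for some $\gamma>0$. If $A$ is generic or $X>0$, then the error is $O(q^k)$ for some $q\in(0,1)$.
\end{prop}
{\tt Proof.} {\em Stationarity.} By~\eqref{eq.sums}, $\bell_k$ is a continuous function of $X_k$ and $\bv_k$. So, as $\eta\to 0$, the vectors $\bell_k$ with close $k$ approach a single vector. By~\eqref{eq.key} it equals $r\bu$ with $r\ge 0$, and thus $X=(A-r\,\bu\bv^T)_+$. Since $X\ne A$, we have $r>0$. Hence $\bell_k>0$ for close $k$, and \eqref{eq.row} gives $X_k\bv_k=\bv_k$. Therefore $\rho(X_k)=\rho(X)=1$, and $X$ is stationary.

\smallskip

{\em The gradient bound.} Put $e_k=f(X_k)-f(X)$. Then $e_k\downarrow 0$ and $e_k-e_{k+1}=\delta_k^2$. We claim that, for some $\theta\in[\frac12,1)$,
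\begin{equation}\label{eq.loj}
e_k^{\,\theta}\ \le\ C\,\delta_k\qquad\mbox{for all close } k .
\end{equation}
Let $S=\supp X_k$, so that $\supp X\subset S\subset\supp A$. By~\eqref{eq.normal}, both $X_k$ and $X$ lie on $\cH_S$. The gradient of $f$ in $\re^S$ at $X_k$ is the restriction of $-2\,\bell_k\bv_k^T$ to $S$, while the restriction of $\bu_k\bv_k^T$ is normal to $\cH_S$. Hence
$$
\|{\rm grad}_{\cH_S}\,f(X_k)\|\ \le\ 2\,{\rm dist}\,(\bell_k\,,\,\re\bu_k)\ \le\ C\,\delta_k\,.
$$
There are finitely many sets $S$, so (L) yields~\eqref{eq.loj}. If $A$ is generic, we can take $\theta=\frac12$.

If $X>0$, we obtain $\theta=\frac12$ directly, by Temple's argument for the Rayleigh quotient. In this case $X_k=A-\bell_k\bv_k^T$ and $X_k\bv_k=\bv_k$. Writing $f_k=f(X_k)$, we get
$$
\bell_k=(A-I)\bv_k\,,\qquad f_k=\|\bell_k\|^2=(M\bv_k,\bv_k)\,,\qquad M\bv_k-f_k\bv_k=(X_k^T-I)\,\bell_k\,.
$$
The last vector has norm at most $C\delta_k$ by~\eqref{eq.key}, because $(X_k^T-I)\bu_k=0$. Let $\mu=f(X)$, and choose $\nu>\mu$ so that $M$ has no eigenvalues in $(\mu,\nu)$. Then
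$$
0\ \le\ \bigl(M\bv_k-\mu\bv_k\,,\,M\bv_k-\nu\bv_k\bigr)\ =\ \|M\bv_k-f_k\bv_k\|^2-e_k\,(\nu-f_k).
$$
Since $f_k\to\mu<\nu$, this gives $e_k\le C\delta_k^2$.

\smallskip

{\em Summation.} If some $e_k$ is zero, the run is constant from there on. Otherwise, by the concavity of $t^{1-\theta}$ and by~\eqref{eq.loj}, for close $k$ we have
$$
e_k^{1-\theta}-e_{k+1}^{1-\theta}\ \ge\ (1-\theta)\,e_k^{-\theta}\,\delta_k^2\ \ge\ c\,\delta_k\ \ge\ C_1^{-1}\,\|X_{k+1}-X_k\|
$$
with a constant $C_1>0$. Choose a close $n$ with $\|X_n-X\|+C_1e_n^{1-\theta}<\eta$. Summing the last inequality, we see by induction that all $k\ge n$ are close and that $\sum_{j\ge k}\|X_{j+1}-X_j\|\le C_1e_k^{1-\theta}$. Thus $X_k\to X$ and $\|X_k-X\|\le C_1e_k^{1-\theta}$. As $\delta_k\le Ce_k^{1-\theta}$, the intermediate matrices obey a bound of the same order.

Finally, \eqref{eq.loj} says that $e_k-e_{k+1}\ge c\,e_k^{2\theta}$. If $\theta=\frac12$, then $e_k$ decays geometrically. If $\theta>\frac12$, the convexity of $t^{1-2\theta}$ gives $e_{k+1}^{1-2\theta}-e_k^{1-2\theta}\ge(2\theta-1)\,c$, so $e_k=O\bigl(k^{-1/(2\theta-1)}\bigr)$.
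\eop

\head{4.4. Convergence of the original algorithm}

The {\em bipartite graph} of $X\ge 0$ has the rows and the columns as vertices, and row $i$ is joined to column $j$ if $x_{ij}>0$. The matrix is called {\em chainable} if this graph is connected. For instance, every irreducible matrix with a positive diagonal is chainable. An irreducible chainable matrix is primitive, since different cyclic blocks share no row or column. Example~\ref{ex.1} shows that the converse fails.

\begin{theorem}\label{th.2}
Suppose that an infinite sequence of alternating row and column steps has a limit point $X$ that is irreducible and chainable. Then $X$ is stationary, and the sequence converges to $X$ with the error $O(k^{-\gamma})$ for some $\gamma>0$. The rate is linear if $A$ is generic or $X>0$. If the convergence is stable, then $X$ is a local minimum.
\end{theorem}
{\tt Proof.} By Lemma~\ref{l.1} the sequence is a run. In view of Proposition~\ref{p.1} and Lemma~\ref{l.2}, it suffices to check~\eqref{eq.key}. Let $k$ be close, and omit this index from the components of vectors. The column step takes $X_k=(A-\bell_k\bv_k^T)_+$ to a matrix $(A-\bu_k\bmm^T)_+$. The two matrices are positive on $\supp X$ and differ by at most $\delta_k$. So $|\ell_iv_j-u_im_j|\le\delta_k$ on $\supp X$, and hence
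$$
\Bigl|\,\frac{\ell_i}{u_i}-\frac{m_j}{v_j}\,\Bigr|\ \le\ C\,\delta_k\qquad\mbox{whenever } x_{ij}>0 .
$$
Adding these inequalities along paths in the bipartite graph, we see that all the ratios $\ell_i/u_i$ are within $C\delta_k$ of each other. This is~\eqref{eq.key}.
\eop

If the algorithm splits the problem, Theorem~\ref{th.2} applies to each diagonal block that satisfies its hypothesis. The limit in Example~\ref{ex.2} is irreducible and chainable, so the exceptional set of matrices $A$ cannot be removed.

\begin{remark}\label{r.1}
{\em Chainability cannot be replaced by a weaker property of an irreducible limit. Let $X$ be irreducible but not chainable, with $\rho(X)=1$ and leading eigenvectors $\bu,\bv$. Fix a component of its bipartite graph. Let $\bell$ and $\bmm$ coincide with $\bu$ and $\bv$ on the rows and on the columns of this component respectively, and vanish elsewhere. Put $A=X+\bell\,\bv^T=X+\bu\,\bmm^T$ on $\supp X$ and $A=0$ outside it. Then $\rho(A)>1$, and both steps fix $X$ by Lemma~\ref{l.1}. But $A-X$ vanishes on a part of $\supp X$, so $X$ is not stationary.}
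\end{remark}

\head{4.5. Convergence for arbitrary data}

Each of the two hypotheses on the limit point is removed by one amendment of the algorithm.

\smallskip

\noindent\textbf{The balancing step} is inserted after every row step. If $Y$ is the result of that row step and $w_{ij}=y_{ij}(a_{ij}-y_{ij})$, we put
$$
g_i=\sum_j\,(w_{ij}-w_{ji})\,,\qquad Y(h)=\bigl(\,y_{ij}\,e^{h(g_i-g_j)}\bigr)_{i,j}\,.
$$
We replace $Y$ by $Y(h)$, where $h$ is the first of the numbers $1,\frac12,\frac14,\ldots$ for which $f(Y(h))\le f(Y)-h\|\bg\|^2$ (Armijo's rule). The new matrix is diagonally similar to $Y$, so it is admissible.

\begin{lemma}\label{l.3}
The balancing step is well defined and satisfies~\eqref{eq.descent}. In a run where it follows every row step, \eqref{eq.key} holds at each irreducible limit point $X$.
\end{lemma}
{\tt Proof.} The derivative of $f(Y(h))$ at zero is $-2\sum_{i,j}w_{ij}(g_i-g_j)=-2\|\bg\|^2$. Since $0\le Y\le A$, the vector $\bg$ is bounded in terms of $A$, and for $h\in[0,1]$ we have
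$$
f(Y(h))\ \le\ f(Y)-(2h-Ch^2)\,\|\bg\|^2\,,\qquad \|Y(h)-Y\|\ \le\ C\,\|\bg\|\,.
$$
So the accepted $h$ is bounded away from zero, and $f$ decreases by at least $c\|\bg\|^2$. This proves~\eqref{eq.descent}, and for $Y=X_k$ it gives $\|\bg\|\le C\delta_k$.

By~\eqref{eq.sums}, $g_i=v_i\,(\bell-Y^T\bell)_i$. Hence $\|(I-X_k^T)\,\bell_k\|\le C\delta_k$ for close $k$. Since the eigenvalue $\rho(X)\le 1$ is simple, $I-X^T$ induces an invertible operator on the quotient $\re^d/\re\bu$. By continuity, the operators induced by $I-X_k^T$ on $\re^d/\re\bu_k$ have uniformly bounded inverses for close $k$. This gives~\eqref{eq.key}.
\eop

\noindent\textbf{The splitting test} gets a tolerance $\varepsilon>0$, which may be arbitrarily small. For $Z\ge 0$ and $d\ge 2$, let
$$
\tau(Z)\ =\ \min_{J}\ \max_{i\notin J,\ j\in J}\ z_{ij}\,,
$$
where $J$ runs over the non-empty proper subsets of $\{1,\ldots,d\}$. This function is continuous and vanishes exactly at reducible matrices. Replacing by zero all entries of $Z$ that do not exceed $\tau(Z)$, we get a reducible matrix $Z'$. It is found by erasing the entries of $Z$ in increasing order, equal entries together, until the matrix becomes reducible. Before every step we test the current matrix $Z$ for
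\begin{equation}\label{eq.test}
\tau(Z)\le\varepsilon\qquad\mbox{and}\qquad f(Z')\le f(X_0).
\end{equation}

\noindent\textbf{The amended algorithm} returns $A$ if $\rho(A)\le 1$, and returns $1$ if $d=1$ and $A>1$. Otherwise it starts at $X_0$ and repeats the row, balancing and column steps until~\eqref{eq.test} holds. It then splits the problem as in~\cite{GP}. Namely, it writes $Z'$ in an upper triangular form with two diagonal blocks and replaces the upper right block by that of $A$. Then it calls itself, in parallel, for the two diagonal blocks of $A$, with the blocks of $Z'$ as initial matrices.

Before the splitting $f$ does not increase, so a reducible current matrix always satisfies~\eqref{eq.test}. Thus the steps are applied only to irreducible matrices, and they are well defined.

\begin{theorem}\label{th.3}
For every $A\ge 0$ and every admissible $X_0$, the amended algorithm converges to a stationary matrix $X$ with the error $O(k^{-\gamma})$ for some $\gamma>0$. The rate is linear if $A$ is generic or $X>0$. If the convergence is stable, then $X$ is a local minimum.
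\end{theorem}
{\tt Proof.} We prove the first two assertions by induction on $d$, together with the fact that $f$ never exceeds $f(X_0)$. The last assertion then follows from Lemma~\ref{l.2}. The cases $d=1$ and $\rho(A)\le 1$ are trivial.

Suppose the algorithm splits. At that moment $f\le f(Z')\le f(X_0)$. We apply the inductive hypothesis to the two diagonal blocks, which are generic if $A$ is. The resulting limit is stationary by Definition~\ref{d.2}, and it is not positive.

Suppose it never splits. By Lemmas~\ref{l.1} and~\ref{l.3} it produces a run, which is bounded and so has a limit point $X$. We claim that $X$ is irreducible. If $f(X)=f(X_0)$, then the run is constant by~\eqref{eq.descent}, and $X=X_0$ is irreducible because it fails the test. If $f(X)<f(X_0)$ and $X$ were reducible, then $\tau(X_k)\to 0$ and $X_k'\to X$ along a subsequence, so \eqref{eq.test} would eventually hold. This proves the claim. Lemma~\ref{l.3} and Proposition~\ref{p.1} complete the proof.
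\eop

\begin{remark}\label{r.2}
{\em In~\cite{GP} an imprimitive stationary block is also required to be optimal under multiplication of its cyclic blocks by positive weights with product one. This plays no role in the two examples or in Theorem~\ref{th.2}, where the limits are primitive. Such weights preserve the support and the spectral radius, so \eqref{eq.stat} implies their first-order optimality.

Global optimality of the weights is not asserted in Theorem~\ref{th.3}. It can be enforced by reweighting the limit whenever this lowers $f$, as in~\cite[Algorithm~2]{GP}, and restarting. Only finitely many restarts are possible. Indeed, a matrix satisfying~\eqref{eq.stat} is a critical point of $f$ on $\cH_S$ with $S=\supp X$, and a polynomial has finitely many critical values on $\cH_S$ by the semialgebraic Sard theorem~\cite{BCR}. Applying this to each diagonal block, we see that $f$ takes finitely many values at stationary matrices.}
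\end{remark}

\end{document}
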